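\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{General solutions of universal Whitham hierarchy\\ of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemann-Hilbert problem for the universal Whitham hierarchy is solved in
every genus, for arbitrary canonical transformations, and for all time
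variables at once. Its period map is locally injective and has a holomorphic
inverse on a ball of a Banach space of times. The free energy is given by
contour integrals. Every analytic solution of the hierarchy is obtained in
this way, and is a non-degenerate solution with one generating function for
each marked point. A solution of genus $g$ is determined by its dependence on
at most $2g+1$ times, and the critical growth rate of the times for which its
free energy converges is found. The Cauchy problem with data on the $x$-axis
is always solvable, and is uniquely solvable exactly when $dp$ has no zero away
from the marked points.
\end{abstract}

\section{Introduction}

Krichever's universal Whitham hierarchy \cite{Krichever} governs deformations
of a compact Riemann surface of genus $g$ with $M+1$ marked points and local
coordinates at these points. The dispersionless KP and Toda hierarchies
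\cite{TT95} are the cases $g=0$, $M=0,1$. The aim of this paper is to describe
all analytic solutions of the hierarchy, locally, as functions of infinitely
many times.

Two methods lead beyond the algebraic orbits of \cite{Krichever}. The first
comes from twistor theory. In genus zero, solutions correspond formally to
Riemann-Hilbert problems for canonical transformations of the plane
\cite{TT95,MMM}; the geometry of this correspondence was studied in
\cite{GT,DMT}. For the hierarchy truncated to finitely many times, Mo
\cite{Mo} related solutions of any genus to families of curves in a complex
surface with a meromorphic 2-form. The second method began with the harmonic
moments of Wiegmann and Zabrodin \cite{WZ}. It was extended to generic
solutions of the dispersionless Toda hierarchy by Zabrodin \cite{Zabrodin} and
Teo \cite{Teo}, to multiply connected domains by Krichever, Marshakov and
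Zabrodin \cite{KMZ}, and to the Whitham hierarchy of genus zero by Takasaki,
Takebe and Teo \cite{TTT}.

Since the last work is our starting point, we recall its construction. Let
$D_1,\dots,D_M$ be disjoint disks in the $p$-plane. Let $\calZ_0$ be the space
of tuples $(z_0(p),\dots,z_M(p))$, analytic across the curves $\rd D_a$, such
that $z_0=p+O(p^{-1})$ is univalent outside the disks, and $1/z_a$ is univalent
in $D_a$ and has a zero there. Given functions $H_a(z_0,z_a)$ with
$H_{a,z_0z_a}\neq0$, a \emph{non-degenerate solution} is defined by the string
equations
\begin{equation}\label{string0}
 \zeta_0=H_{a,z_0}(z_0,z_a),\qquad \zeta_a=-H_{a,z_a}(z_0,z_a)
 \qquad\text{on }\rd D_a
\end{equation}
for the Orlov-Schulman functions $\zeta_0,\zeta_a$. The times are the periods
\begin{equation}\label{period0}
\begin{gathered}
 nt_{0n}=\sum_{a=1}^M\frac1{2\pi i}\oint_{\rd D_a}H_{a,z_0}z_0^{-n}dz_0,\\
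 nt_{an}=\frac1{2\pi i}\oint_{\rd D_a}H_{a,z_a}z_a^{-n}dz_a,\qquad
 t_{a0}=\frac1{2\pi i}\oint_{\rd D_a}H_{a,z_a}dz_a .
\end{gathered}
\end{equation}
The main theorem of \cite{TTT} constructs vector fields on $\calZ_0$ dual to
these functions. The periods are then taken as local coordinates, and the free
energy $F$ is expressed by contour integrals.

This leaves several questions. The genus is zero, and the canonical
transformations must have generating functions. The statement that these
solutions are general rests on a formal argument. Moreover, dual vector fields
do not by themselves give an inverse of the period map. This difficulty is
noted in \cite{KMZ}, where only finitely many moments are varied at a time. A
sufficient condition for convergence in infinitely many times was found in
\cite{KKN} for one solution of the dispersionless Toda hierarchy. We prove the
following for all $g\ge0$ and $M\ge0$.
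\begin{itemize}
\item[(1)] For arbitrary canonical transformations the period map is locally
injective, and it has a holomorphic inverse on a ball of a Banach space of
times (Theorem \ref{thm:period}). The free energy has a contour integral
representation (Theorem \ref{thm:F}).
\item[(2)] Every solution that is holomorphic in each finite set of times comes
from this construction, and is non-degenerate with $M+1$ generating functions.
It is determined by at most $2g+1$ times (Theorem \ref{thm:general}).
\item[(3)] The free energy of such a solution is holomorphic for small
$\sup_{|z|<R}|\sum_nt_{\alpha n}z^n|$ if $R>R_*$, and is not if $R<R_*$. Here
$R_*$ is the radius down to which the local coordinates describe disjoint
embedded disks (Theorem \ref{thm:radius}).
\item[(4)] The Cauchy problem with data on the $x$-axis always has a solution.
In genus zero the solution is unique; in positive genus it is generally not
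(Theorem \ref{thm:cauchy}).
\end{itemize}
We also show that the periods \eqref{period0} are not local coordinates on
$\calZ_0$ when $M\ge2$ (Proposition \ref{prop:fiber}). The space $\calZ$ below
is the replacement on which they are. All results are local and analytic. We
make no claim about global injectivity, divergent formal solutions, or the
endpoint $R=R_*$.

Several ingredients are borrowed. The $S$-functions and the quadratic part of
$F$ go back to \cite{Krichever}, and the correction term in $F$ is modeled on
\cite{Teo,TTT}. Passing to the leaves of a closed 2-form of rank two is the
standard twistor construction \cite{GT,DMT,Mo}. Deformations of a curve in a
symplectic surface are described by 1-forms on the curve, as in the work on
compact curves in \cite{KS,CNST}.

The plan of the paper is the following. Section 2 defines the hierarchy.
Section 3 sets up the Riemann-Hilbert problem and its period map, which is
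inverted in Section 4. Section 5 constructs the free energy. Section 6
constructs Riemann-Hilbert data for a given solution and determines the domain
of convergence. Section 7 treats the Cauchy problem and returns to the string
equations \eqref{string0}.

\section{Building blocks in arbitrary genus}

The indices $\alpha,\beta$ run over $0,\dots,M$, the indices $a,b$ over
$1,\dots,M$, and $k$ over $1,\dots,g$. Standard facts on Riemann surfaces can
be found in \cite{Forster}.

\paragraph{Marked curves}
A \emph{marked curve} is a compact Riemann surface $\Gamma$ of genus $g$ with
distinct points $P_\alpha$ and germs of functions $z_\alpha$ with a simple pole
at $P_\alpha$. We put $\Gamma^*=\Gamma\setminus\{P_0,\dots,P_M\}$. The marking
includes standard generators of $\pi_1(\Gamma^*,o)$ with
\begin{equation}\label{relation}
 \prod_{k}\fa_k\fb_k\fa_k^{-1}\fb_k^{-1}\cdot\gamma_0\gamma_1\cdots\gamma_M=1,
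 \qquad \gamma_\alpha=\ell_\alpha C_\alpha\ell_\alpha^{-1}.
\end{equation}
Here $C_\alpha$ is a loop around $P_\alpha$ on which $z_\alpha$ turns
counterclockwise, and $\ell_\alpha$ is a path from $o$ to $C_\alpha$. Branches
of multivalued functions near $P_\alpha$ are chosen along $\ell_\alpha$, and a
branch of $\log z_\alpha$ is fixed.

\paragraph{Hamiltonians}
The times $t_A$ are $t_{\alpha n}$ ($n\ge1$), $t_{a0}$ and $t_k$. We put
$t_{00}=-\sum_at_{a0}$ and $\rd_A=\rd/\rd t_A$. The differentials $\omega_A$
are defined as follows: a finite sum $\omega=\sum t_A\omega_A$ is the unique
differential, holomorphic on $\Gamma^*$, with
\begin{equation}\label{omega}
 \omega=\Bigl(\sum_{n\ge1}nt_{\alpha n}z_\alpha^{n-1}
  +\frac{t_{\alpha0}}{z_\alpha}+O(z_\alpha^{-2})\Bigr)dz_\alpha
 \quad\text{at }P_\alpha,\qquad \oint_{\fa_k}\omega=t_k .
\end{equation}
Let $\Omega_A$ be the primitive of $\omega_A$ whose expansion at $P_0$, in
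powers of $z_0$ and $\log z_0$, has no constant term. We write $x=t_{01}$ and
$p=\Omega_{01}$.

\paragraph{Solutions}
Let $I$ be a finite set of indices. A \emph{family} over a ball
$B\subset\CC^I$ centered at $0$ is a proper holomorphic submersion $\calC\to B$
whose fibers are marked curves, with $P_\alpha$ and $z_\alpha$ holomorphic in
$t$. Isomorphic germs of families are identified. The isomorphism is unique,
because it preserves $z_0$. Let $\calC^*$ be the complement of the sections
$P_\alpha$, and put
\[
 \sigma=\sum_{A\in I}d\Omega_A\wedge dt_A .
\]
The family is an \emph{$I$-solution} if $\sigma$ is single-valued on $\calC^*$
and $\sigma\wedge dz_\alpha=0$ near each $P_\alpha$. Equivalently, for
$A,B\in I$,
\begin{equation}\label{whitham}
 \rd_A\Omega_B(z_\alpha,t)=\rd_B\Omega_A(z_\alpha,t),\qquad
 \rd_A\oint_{\fb_k}\omega_B=\rd_B\oint_{\fb_k}\omega_A ,
\end{equation}
where the first derivatives are taken at fixed $z_\alpha$. A \emph{solution} is
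a collection of germs of $I$-solutions, one for each finite $I$, compatible with
restriction. No uniformity in $I$ is assumed. The equations are autonomous, so
the origin may be replaced by any other point $t^\circ$.

This is the usual hierarchy. The equations \eqref{whitham} contain the Lax
equations $\rd_Az_\alpha=\{\Omega_A,z_\alpha\}$, where
$\{u,v\}=u_pv_x-u_xv_p$. They give Krichever's zero-curvature equation
$\sigma\wedge\sigma=0$ near $P_0$, and hence everywhere. Conversely, suppose
that $\sigma\wedge\sigma=0$ for all $I$, and argue as in
\cite[Theorem 2.1]{Krichever}. For any branch, the differences
$e_{AB}=\rd_A\Omega_B-\rd_B\Omega_A$ at fixed $z_\alpha$ are bounded at
$P_\alpha$ and satisfy $e_{AB}\omega_C+e_{BC}\omega_A+e_{CA}\omega_B=0$. Taking
$C=(\alpha,n)$ with $n\to\infty$ gives $e_{AB}=0$ for every branch, which is
\eqref{whitham}.

\section{Riemann-Hilbert problem and period map}

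\paragraph{Riemann-Hilbert data}
Let $Y$ be an open Riemann surface. Let $K\subset Y$ be a compact connected
subsurface of genus $g$, bounded by disjoint analytic Jordan curves
$C_0,\dots,C_M$ with the boundary orientation, and equipped with loops as in
\eqref{relation}. Fix a nowhere vanishing holomorphic 1-form $dw$ on $Y$; its
local primitives $w$ serve as coordinates. The data consist of holomorphic
functions $f_\alpha,g_\alpha,H_\alpha$ of $(q,\xi)$, defined on open subsets of
$Y\times\CC$, such that
\begin{equation}\label{canonical}
 \xi\,dw-g_\alpha\,df_\alpha=dH_\alpha .
\end{equation}
Thus $df_\alpha\wedge dg_\alpha=dw\wedge d\xi$. Conversely, consider any
canonical transformation $(f_\alpha,g_\alpha)$ near a loop on which $f_\alpha$
winds once around $0$. It satisfies \eqref{canonical} after a constant multiple
of $1/f_\alpha$ is added to $g_\alpha$, which merely translates $t_{\alpha0}$
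below.

\paragraph{The space $\calZ$}
Identify each $C_\alpha$ analytically with the positively oriented unit circle.
For $j=0,1$ let $W^j$ be the Banach algebra of series $\sum u_n\lambda^n$ with
$\sum(1+|n|)^j|u_n|<\infty$. Let $\calB$ be the Banach space of continuous
functions $\xi$ on $K$, holomorphic in the interior, with boundary values in
$W^1$. Its norm is the sum of the $W^1$-norms, and it dominates the $C^1$-norm
on $K$. Let $\calZ$ be the set of $\xi\in\calB$ such that
\begin{equation}\label{RH}
 z_\alpha(q)=f_\alpha(q,\xi(q)),\qquad \zeta_\alpha(q)=g_\alpha(q,\xi(q))
\end{equation}
are defined on $C_\alpha$, and $z_\alpha$ embeds $C_\alpha$ as a positively
oriented $C^1$ curve around $0$.

A point of $\calZ$ is \emph{analytic} if it is holomorphic near $K$. We fix an
analytic point $\xi^\circ$ and consider only $\xi$ close to it. Objects attached
to $\xi^\circ$ carry the superscript $\circ$. There are fixed closed collars
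$N_\alpha\subset K$ of $C_\alpha$ which $z_\alpha$ maps univalently onto annuli
around $0$. Let $E_\alpha\subset\CP^1$ be the exterior of the inner boundary of
this annulus. Sewing each $E_\alpha$ to $K$ by $z_\alpha$ gives a marked curve
$\Gamma(\xi)$, with $P_\alpha=\infty\in E_\alpha$.

We call the data \emph{non-degenerate} if $\rd f_\alpha/\rd\xi\neq0$ on the graph
of $\xi^\circ$ over $C_\alpha$, for all $\alpha$. Then $H_\alpha$ can be
regarded as a function of $(q,z_\alpha)$, and \eqref{RH} becomes
\begin{equation}\label{string}
 \xi=H_{\alpha,w},\qquad \zeta_\alpha=-H_{\alpha,z_\alpha},\qquad
 H_{\alpha,wz_\alpha}\neq0 .
\end{equation}
Sections 4 and 5 do not assume non-degeneracy.

\paragraph{Period map}
The \emph{periods} of $\xi$ are
\begin{equation}\label{periods}
 t_{\alpha n}=\frac1{2\pi in}\oint_{C_\alpha}z_\alpha^{-n}\zeta_\alpha\,dz_\alpha,
 \qquad t_{\alpha0}=\frac1{2\pi i}\oint_{C_\alpha}\xi\,dw,\qquad
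 t_k=\oint_{\fa_k}\xi\,dw .
\end{equation}
Stokes' theorem gives $\sum_\alpha t_{\alpha0}=0$. Inside the curve
$z_\alpha(C_\alpha)$ define $V_\alpha$ by
\[
 V_\alpha'(z)=\frac1{2\pi i}\oint_{C_\alpha}
   \frac{\zeta_\alpha\,dz_\alpha}{z_\alpha-z},\qquad V_\alpha(0)=0 .
\]
Its Taylor series at $0$ is $\sum_{n\ge1}t_{\alpha n}z^n$. The Riemann-Hilbert
problem is to find $\xi$ with prescribed periods.

\paragraph{$S$-functions}
Let $S$ be a primitive of $\xi\,dw$, and put $S_\alpha=S-H_\alpha(q,\xi(q))$ on
$N_\alpha$. By \eqref{canonical}, $dS_\alpha=\zeta_\alpha dz_\alpha$. Cauchy's
formula in the annulus $z_\alpha(N_\alpha)$ gives, with $z=z_\alpha$,
\begin{equation}\label{S}
 S_\alpha=V_\alpha(z)+t_{\alpha0}\log z+\phi_\alpha+U_\alpha(z),\qquad
 U_\alpha(z)=-\sum_{n\ge1}\frac{v_{\alpha n}}{n}z^{-n},
\end{equation}
where $U_\alpha$ is holomorphic on $E_\alpha$, the series is its expansion at
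$\infty$, and
\[
 v_{\alpha n}=\frac1{2\pi i}\oint_{C_\alpha}z_\alpha^n\zeta_\alpha\,dz_\alpha,
 \qquad
 \phi_\alpha=\frac1{2\pi i}\oint_{C_\alpha}
 (S_\alpha-t_{\alpha0}\log z_\alpha)\frac{dz_\alpha}{z_\alpha}.
\]
We fix the additive constant in $S$ by $\phi_0=0$. Thus $\zeta_\alpha$ has the
form of an Orlov-Schulman function.

\section{Construction of the inverse period map}

Let $\Delta_\alpha$ be the interior of $z_\alpha^\circ(C_\alpha)$, and let
$\Delta_\alpha'$ be any bounded domain containing its closure. Let $\calT$ be
the space of sequences $\tau=(\tau_A)$ such that each
$\sum_{n\ge1}\tau_{\alpha n}z^n$ is the Taylor series of a bounded holomorphic
function $V_{\alpha,\tau}$ on $\Delta'_\alpha$. It is a Banach space with the
norm
\[
 \sum_\alpha\sup_{\Delta'_\alpha}|V_{\alpha,\tau}|
 +\sum_a|\tau_{a0}|+\sum_k|\tau_k| ,
\]
and it contains every $\CC^I$.

\begin{theorem}\label{thm:period}
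Let $\xi^\circ\in\calZ$ be an analytic point with periods $t^\circ$. There are a
neighborhood $\calU\subset\calB$ of $\xi^\circ$ and a ball $\calV\subset\calT$
centered at $0$ with the following properties.
\begin{itemize}
\item[(a)] The period map is injective on $\calU$.
\item[(b)] For each $\tau\in\calV$ there is $\xi_\tau\in\calU$ with periods
$t=t^\circ+\tau$, and the map $\tau\mapsto\xi_\tau$ is holomorphic.
\item[(c)] The marked curves $\Gamma(\xi_\tau)$ form a solution of the
hierarchy. One has $\rd_AS=\Omega_A$ at fixed $q$, $\rd_AS_\alpha=\Omega_A$ at
fixed $z_\alpha$, and $\sigma=dw\wedge d\xi=dz_\alpha\wedge d\zeta_\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:parameter}
The data may depend holomorphically on finitely many parameters $\epsilon$, with
$\xi^\circ$ and $t^\circ$ referring to $\epsilon=0$. The proof of (b), with
$\epsilon$ as a further argument of the map $\Phi$, then gives a point with
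periods $t^\circ+\tau$ that is holomorphic in $(\tau,\epsilon)$.
\end{remark}

The difficulty is that the curves $z_\alpha(C_\alpha)$ move with the unknown. We
therefore pull their Cauchy operators back to the fixed circle. Drop the index
$\alpha$. For $z\in W^1$ close to $z^\circ$ and $u\in W^1$, put
\begin{equation}\label{Pi}
 (\Pi_zu)(\lambda)=u(\lambda)+\frac1{2\pi i}\oint
  \frac{u(\mu)-u(\lambda)}{z(\mu)-z(\lambda)}\,dz(\mu),\qquad
 \Pi^\circ=\Pi_{z^\circ}.
\end{equation}
By the Plemelj formulas \cite{Musk}, $\Pi_zu$ is the boundary value of the
Cauchy integral of $u$ from inside the curve. The difference $u-\Pi_zu$ is the
boundary value of a function holomorphic outside and vanishing at $\infty$. We
write $du/dz$ for $\rd_\lambda u/\rd_\lambda z$.

\begin{lemma}\label{lem:Pi}
The operator $\Pi_z$ defines a bounded projection on each of $W^1$, $W^0$ and
$L^2$, and is holomorphic in $z\in W^1$ in each operator norm. For $u\in W^1$
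and variations $\delta u,\delta z\in W^1$,
\begin{equation}\label{Pi-der}
 \frac{d}{dz}\Pi_zu=\Pi_z\frac{du}{dz},\qquad
 \delta(\Pi_zu)=\Pi_z\Bigl(\delta u-\frac{du}{dz}\delta z\Bigr)
   +\delta z\,\Pi_z\frac{du}{dz}.
\end{equation}
\end{lemma}

\begin{proof}
The quotient $(\mu^n-\lambda^n)/(\mu-\lambda)$ is a sum of $|n|$ monomials with
coefficients $\pm1$. Hence the divided difference is a bounded linear map from
$W^1$ to the algebra of absolutely convergent Fourier series in $(\lambda,\mu)$.
The divided difference of $z^\circ$ is analytic and nowhere zero, so it is
invertible in this algebra. Therefore
\[
 \frac{(\mu-\lambda)\,\rd_\mu z(\mu)}{z(\mu)-z(\lambda)}
 =\sum_{m,n}c_{mn}(z)\lambda^m\mu^n ,
\]
where $(c_{mn}(z))\in\ell^1$ is holomorphic in $z$ near $z^\circ$. Let $\Pi_+$
be the projection onto non-negative powers of $\lambda$. For analytic $z$ and
$u$, the principal value form of the Plemelj formula reads
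\[
 \Pi_zu=\sum_{m,n}c_{mn}(z)\,\lambda^m\,\Pi_+(\lambda^nu).
\]
Both sides are continuous from $W^1\times W^1$ to $W^0$, so this holds in
general. Each operator $\lambda^m\Pi_+\lambda^n$ has norm one on $W^0$ and on
$L^2$. This proves boundedness and holomorphy on these two spaces.

For analytic $z,u,\delta z,\delta u$, the identities $\Pi_z^2=\Pi_z$ and
\eqref{Pi-der} follow from Cauchy's theorem and from differentiating the Cauchy
integral; note that $\delta u-(du/dz)\delta z$ is the variation of $u$ at a fixed
point of the $z$-plane. They extend by density. The first identity in
\eqref{Pi-der} then gives boundedness and holomorphy on $W^1$.
\end{proof}

\begin{lemma}\label{lem:L}
The linear map
\[
 L\xi=\Bigl(\Pi^\circ_\alpha\Bigl(\xi\frac{dw}{dz_\alpha^\circ}\Bigr),\
 \frac1{2\pi i}\oint_{C_a}\xi\,dw,\ \oint_{\fa_k}\xi\,dw\Bigr)
\]
is an isomorphism from $\calB$ onto
$\bigoplus_\alpha\Pi_\alpha^\circ W^1\oplus\CC^{M+g}$. Moreover
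$\|\xi\|_2\le c\|L\xi\|_2$ for a constant $c$, where $\|\cdot\|_2$ refers to
$L^2$-norms on the boundary.
\end{lemma}

\begin{proof}
We work on $\Gamma=\Gamma(\xi^\circ)$. If $L\xi=0$, then $\xi\,dw$ extends to
$\Gamma$ with at most simple poles at the $P_\alpha$. Its residues at the $P_a$
vanish, hence also its residue at $P_0$. Its $\fa$-periods vanish, so it is zero.

Let $u_\alpha\in\Pi^\circ_\alpha W^1$ be given, and regard it as a holomorphic
function on $\Delta_\alpha$. The forms $u_\alpha\,dz_\alpha^\circ$ on the open
collars are a cocycle for the cover of $\Gamma$ by the interior of $K$ and the
$E_\alpha$. By Serre duality, the first cohomology of the sheaf of holomorphic
1-forms is identified with $\CC$ by summing the integrals around the collars.
These integrals vanish. Hence $u_\alpha dz^\circ_\alpha=\eta-\eta_\alpha$, with
$\eta$ holomorphic inside $K$ and $\eta_\alpha$ holomorphic on $E_\alpha$. It
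follows that $\eta/dw\in\calB$ and
$\Pi^\circ_\alpha(\eta/dz_\alpha^\circ)=u_\alpha$. Adding a combination of the
$\omega_{a0}$ and $\omega_k$ adjusts the last $M+g$ components without changing
the others. So $L$ is bijective, and its inverse is bounded.

The same argument applies with the Hardy space $H^2(K)$ and $L^2$ in place of
$\calB$ and $W^1$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
For (a) and (b) we first normalize the data. Write
$\zeta_\alpha^\circ=\kappa_\alpha(z_\alpha^\circ)$, with $\kappa_\alpha$
holomorphic near $\rd\Delta_\alpha$. Replace $\xi$ by $\xi-\xi^\circ$ and
$g_\alpha$ by $g_\alpha-\kappa_\alpha(f_\alpha)$. The transformations remain
canonical, and by Cauchy's theorem $t^\circ$ is subtracted from the periods. We
may thus assume $\xi^\circ=0$, $t^\circ=0$ and $g_\alpha(q,0)=0$. The canonical
relation then gives
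\begin{equation}\label{gxi}
 \frac{\rd g_\alpha}{\rd\xi}(q,0)=\frac{dw}{dz_\alpha^\circ}.
\end{equation}

\emph{Proof of (b).} Near the origin of $\calB\times\calT$ define
\[
 \Phi(\xi,\tau)=\Bigl(
 \Pi_\alpha^\circ\bigl(\Pi_{z_\alpha}\zeta_\alpha-V'_{\alpha,\tau}(z_\alpha)\bigr),\
 \frac1{2\pi i}\oint_{C_a}\xi\,dw-\tau_{a0},\ \oint_{\fa_k}\xi\,dw-\tau_k\Bigr).
\]
This is a holomorphic map into the target of $L$. Indeed, the Taylor series of
$f_\alpha$ and $g_\alpha$ in $\xi$ have coefficients of at most geometric growth
in the algebra $W^1$, so $z_\alpha$ and $\zeta_\alpha$ are holomorphic in $\xi$.
The projection $\Pi_{z_\alpha}$ is holomorphic by Lemma \ref{lem:Pi}. Finally,
\[
 V'_{\alpha,\tau}(z_\alpha)=\frac1{2\pi i}\oint
 \frac{V_{\alpha,\tau}(y)\,dy}{(y-z_\alpha)^2},
\]
over a fixed contour in $\Delta'_\alpha$ around the closure of $\Delta_\alpha$,
is holomorphic in $(\tau,z_\alpha)$.

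We have $\Phi(0,0)=0$. By \eqref{gxi} and $\zeta^\circ_\alpha=0$, the derivative
of $\Phi$ in $\xi$ at the origin is $L$. The implicit function theorem gives a
holomorphic map $\tau\mapsto\xi_\tau$ with $\xi_0=0$ and
$\Phi(\xi_\tau,\tau)=0$. The function
$u=\Pi_{z_\alpha}\zeta_\alpha-V'_{\alpha,\tau}(z_\alpha)$ then satisfies
$\Pi_{z_\alpha}u=u$ and $\Pi_\alpha^\circ u=0$. Since
$\|\Pi_{z_\alpha}-\Pi_\alpha^\circ\|<1$ for small $\tau$, it vanishes. Hence
$V_\alpha=V_{\alpha,\tau}$, and the periods of $\xi_\tau$ are $\tau$.

\emph{Proof of (a).} Let $\calU$ be the ball of radius $\varepsilon$ in $\calB$.
The constants implied by $O(\cdot)$ below do not depend on $\varepsilon$. Drop
the index $\alpha$, and put $u=\Pi_z\zeta=V'(z)$. We have
$\|\zeta\|_{W^1}=O(\varepsilon)$. By \eqref{Pi-der} and the maximum principle,
$|V''|=O(\varepsilon)$ inside the curve $z(C)$. (For non-analytic $z,\zeta$,
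approximate them in $W^1$ by analytic ones.)

Let $\xi^1,\xi^2\in\calU$ have the same periods. Apply the second identity in
\eqref{Pi-der} along the segment joining them. Using \eqref{gxi} and the $L^2$
statement of Lemma \ref{lem:Pi}, we obtain
\begin{equation}\label{est1}
 \Bigl\|u^1-u^2-\Pi^\circ\Bigl((\xi^1-\xi^2)\frac{dw}{dz^\circ}\Bigr)\Bigr\|_2
 =O(\varepsilon)\,\|\xi^1-\xi^2\|_2 .
\end{equation}

Next we estimate $u^1-u^2$ pointwise. Let $\nu(\lambda)$ be the inner unit normal
of $\rd\Delta$ at $z^\circ(\lambda)$. All the curves $z(C)$ are $C^1$-close to
$\rd\Delta$. So there are $d>0$ and a compact connected set $Q\ni0$, independent
of small $\varepsilon$, with these properties. The interior of each curve
contains $Q$ and the disks with center $z(\lambda)+s\nu(\lambda)$ and radius
$s/2$ for $0<s\le d$; and $z(\lambda)+d\nu(\lambda)\in Q$.

Fix $\lambda$ and put $m=|z^1(\lambda)-z^2(\lambda)|$, so that $3m<d$ for small
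$\varepsilon$. The segment $z^1+s\nu$, $3m<s\le d$, lies inside both curves and
ends in $Q$. The functions $V^1,V^2$ have the same Taylor series at $0$, so they
agree near this segment. Now go from $z^1$ to $z^1+3m\nu$ inside the first
curve, and from there through $z^2+3m\nu$ to $z^2$ inside the second. This path
has length $7m$. The bound on $V''$ yields
\begin{equation}\label{est2}
 |u^1(\lambda)-u^2(\lambda)|=O(\varepsilon)\,m
 =O(\varepsilon)\,|\xi^1(\lambda)-\xi^2(\lambda)| .
\end{equation}
The last $M+g$ components of $L(\xi^1-\xi^2)$ vanish. Hence \eqref{est1} and
\eqref{est2} give $\|L(\xi^1-\xi^2)\|_2=O(\varepsilon)\|\xi^1-\xi^2\|_2$. For
small $\varepsilon$, Lemma \ref{lem:L} forces $\xi^1=\xi^2$. We shrink $\calV$
so that $\xi_\tau\in\calU$.

\emph{Proof of (c).} We return to the original data. For $\tau\in\CC^I$ the
sewing maps $z_\alpha(q,\tau)$ are holomorphic on the open collars, so the curves
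$\Gamma(\xi_\tau)$ form a family. Let $\delta$ be a derivative in $\tau$ at fixed
$q$. By \eqref{canonical}, $\delta H_\alpha=-\zeta_\alpha\delta z_\alpha$.
Therefore
\begin{equation}\label{variation}
 \delta S_\alpha\big|_{z_\alpha\text{ fixed}}
 =\delta S-\delta H_\alpha-\zeta_\alpha\delta z_\alpha=\delta S .
\end{equation}
Take $\delta=\rd_A$ and differentiate \eqref{S}. We see that $\rd_A\xi\,dw$
extends meromorphically to $\Gamma(\xi_\tau)$ with the polar parts and
$\fa$-periods of $\omega_A$. So it equals $\omega_A$. Since $\phi_0=0$, we get
$\rd_AS=\Omega_A$.

It follows that $\Omega_A$ equals
$\rd_A(V_{\alpha,\tau}+t_{\alpha0}\log z+\phi_\alpha+U_\alpha)$ on $E_\alpha$,
and that $\oint_{\fb_k}\omega_A=\rd_A\oint_{\fb_k}\xi\,dw$. The equations
\eqref{whitham} now express the symmetry of second derivatives. The formulas for
$\sigma$ are the exterior derivatives of $dS=\xi\,dw+\sum\Omega_Adt_A$ and
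$dS_\alpha=\zeta_\alpha dz_\alpha+\sum\Omega_Adt_A$.
\end{proof}

\section{Construction of the free energy}

We complete the list of dual periods $v_A$ by
\[
 v_{a0}=-\phi_a-\pi i\sum_{b=1}^{a-1}t_{b0},\qquad
 v_k=\frac1{2\pi i}\oint_{\fb_k}\xi\,dw ,
\]
and put
\[
 \langle t,v\rangle=\sum_\alpha\frac1{2\pi i}\oint V_\alpha\,dU_\alpha
 +\sum_at_{a0}v_{a0}+\sum_kt_kv_k .
\]
The integrals are taken around the annuli $z_\alpha(N_\alpha)$. This pairing is
bilinear, and it equals $\sum t_Av_A$ when $t$ has finitely many non-zero
entries. Define
\begin{equation}\label{F}
\begin{gathered}
 F=\frac12\langle t,v\rangle
 +\frac1{4\pi i}\sum_{\alpha=0}^M\oint_{C_\alpha}J_\alpha(q,\xi(q))\,dw,\\
 J_\alpha(q,\xi)=\int_{\xi^\circ(q)}^{\xi}H_\alpha(q,s)\,ds .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:F}
The function \eqref{F}, evaluated at $\xi_\tau$, is holomorphic on $\calV$ and
satisfies $\rd_AF=v_A$ for every $A$.
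\end{theorem}

\begin{remark}\label{rem:hessian}
By Theorem \ref{thm:period}(c) and \eqref{S}, the second derivatives of $F$ can
be read off from the $\Omega_A$. In particular, near $P_\beta$,
\begin{equation}\label{hessian}
 \omega_A=(\text{polar part})
 +\sum_{m\ge1}\rd_A\rd_{\beta m}F\;z_\beta^{-m-1}dz_\beta,
\end{equation}
and $\oint_{\fb_k}\omega_A=2\pi i\,\rd_A\rd_kF$. Thus the solution determines
$F$ up to an affine function.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Locally in $\tau$, all terms of \eqref{F} are integrals over fixed contours of
functions holomorphic in $\tau$. So $F$ is holomorphic. Let a dot denote $\rd_A$,
at fixed $q$ for $S$ and $\xi$, and at fixed $z$ for $V_\alpha$ and $U_\alpha$.
We claim the bilinear relation
\begin{equation}\label{bilinear}
 \langle t,\dot v\rangle-\langle\dot t,v\rangle
 +\frac1{2\pi i}\sum_\alpha\oint_{C_\alpha}H_\alpha\,\dot\xi\,dw=0 .
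\end{equation}
The derivative of \eqref{F} is
\[
 \dot F=\frac12\langle\dot t,v\rangle+\frac12\langle t,\dot v\rangle
 +\frac1{4\pi i}\sum_\alpha\oint_{C_\alpha}H_\alpha\,\dot\xi\,dw ,
\]
so \eqref{bilinear} gives $\dot F=\langle\dot t,v\rangle=v_A$.

To prove \eqref{bilinear}, integrate $\frac1{2\pi i}S\,d\dot S$ along the
contractible loop \eqref{relation}. The total is zero. The $k$-th commutator
contributes $t_k\dot v_k-\dot t_kv_k$. On $N_\alpha$, by \eqref{S} and
\eqref{variation},
\begin{align*}
 S&=t_{\alpha0}\log z+s_\alpha,&
 s_\alpha&=V_\alpha+\phi_\alpha+U_\alpha+H_\alpha,\\
 \dot S&=\dot t_{\alpha0}\log z+\tilde s_\alpha,&
 \tilde s_\alpha&=\dot V_\alpha+\dot\phi_\alpha+\dot U_\alpha .
\end{align*}
When $\gamma_\alpha$ begins, $S$ has increased by
$2\pi i\sum_{\beta<\alpha}t_{\beta0}$. The two passages along $\ell_\alpha$
together give $-t_{\alpha0}\int_{\ell_\alpha}d\dot S$. After integrating
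$\log z\,d\tilde s_\alpha$ by parts on $C_\alpha$, the contribution of
$\gamma_\alpha$ becomes
\begin{multline*}
 \pi i\,\dot t_{\alpha0}\Bigl(t_{\alpha0}+2\sum_{\beta<\alpha}t_{\beta0}\Bigr)
 +t_{\alpha0}\dot S(o)\\
 +\frac1{2\pi i}\oint(\dot t_{\alpha0}s_\alpha-t_{\alpha0}\tilde s_\alpha)\frac{dz}{z}
 +\frac1{2\pi i}\oint s_\alpha\,d\tilde s_\alpha .
\end{multline*}
By Cauchy's theorem, the last two terms add up to
\[
 \dot t_{\alpha0}\phi_\alpha-t_{\alpha0}\dot\phi_\alpha
 +\frac1{2\pi i}\oint(V_\alpha\,d\dot U_\alpha-\dot V_\alpha\,dU_\alpha)
 +\frac1{2\pi i}\oint H_\alpha\,d\dot S .
\]
Sum over $\alpha$, using $\sum t_{\alpha0}=\sum\dot t_{\alpha0}=0$. The terms
with $\dot S(o)$ cancel, and the first terms give
$\pi i\sum_{1\le b<a}(t_{b0}\dot t_{a0}-t_{a0}\dot t_{b0})$. Together with the
terms containing $\phi_a$, this is
$\sum_a(t_{a0}\dot v_{a0}-\dot t_{a0}v_{a0})$. We arrive at \eqref{bilinear}.
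\end{proof}

\section{Construction of Riemann-Hilbert data}

We now start from an $I$-solution $\calC\to B$ with central fiber $\Gamma$. Let
$\iota_\alpha(z,t)$ be the inverse of the coordinate $z_\alpha$. Call $R>0$
\emph{admissible} if, after shrinking $B$, the maps $\iota_\alpha$ extend to
holomorphic embeddings of $\{R<|z|\le\infty\}\times B$ into $\calC$ with disjoint
images. Let $R_*$ be the infimum of the admissible radii. For $R>R_*$ let $K_R$
be the complement in $\Gamma$ of the disks $|z_\alpha|>R$. We take $Y=\Gamma^*$
and fix a nowhere vanishing holomorphic 1-form $dw$ on it, which is possible on
any open Riemann surface.

A finite set $I_0$ of indices is \emph{free} if the $\omega_A$, $A\in I_0$, have
no common zero on $\Gamma^*$. The $\omega_A$ span all meromorphic differentials
that are holomorphic on $\Gamma^*$, so by the Riemann-Roch theorem they have no
common zero there. Since $\omega_{01}$ has $2g$ zeros on $\Gamma$, there is a
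free set with at most $2g+1$ elements.

\begin{theorem}\label{thm:general}
Let $I_0$ be free. Every $I_0$-solution extends to exactly one solution of the
hierarchy. For each $R$ larger than the radius $R_*$ of the $I_0$-solution, this
extension is given by Theorem \ref{thm:period} for some non-degenerate data on
$K_R$, with $\xi^\circ=0$ and $t^\circ=0$. In particular, every solution is
defined by string equations of the form \eqref{string} and has a free energy of
the form \eqref{F}.
\end{theorem}

Put $K=K_R$. By a \emph{retraction} we mean a holomorphic map $r$ from a
neighborhood of $K$ in $\calC$ to $\Gamma^*$ that is the identity on the central
fiber. Retractions exist, because a Stein submanifold of a complex manifold is a
holomorphic retract of one of its neighborhoods \cite[Corollary 1]{Siu}. The map
$(q,t)=(r,t)$ trivializes the family near $K$, and we write $dw$ for $r^*dw$. We
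call $r$ \emph{adapted} if $\sigma\wedge dw=0$.

\begin{lemma}\label{lem:data}
Suppose that $r$ is adapted, and that the $\omega_A$, $A\in I$, have no common
zero on $\rd K$. Then $r$ determines Riemann-Hilbert data on $K$, with
$\xi^\circ=0$ and $t^\circ=0$, whose solution restricts to the given
$I$-solution.
\end{lemma}

\begin{proof}
The form $\theta=\sum_{A\in I}\Omega_Adt_A$ is closed in $t$ at fixed $q$,
because $r$ is adapted. It is also closed at fixed $z_\alpha$, by
\eqref{whitham}. Put
\[
 S(q,t)=\int_0^1\sum_{A\in I}t_A\Omega_A(q,st)\,ds,\qquad
 S_\alpha(z,t)=\int_0^1\sum_{A\in I}t_A\Omega_A(\iota_\alpha(z,st))\,ds .
\]
The functions $\xi=\rd_wS$ and $\zeta_\alpha=\rd_zS_\alpha$ are single-valued
and vanish at $t=0$. We have $dS=\xi\,dw+\theta$ and
$dS_\alpha=\zeta_\alpha dz_\alpha+\theta$. Hence, near $C_\alpha$,
\begin{equation}\label{descent}
 \sigma=dw\wedge d\xi=dz_\alpha\wedge d\zeta_\alpha,\qquad
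 d(S-S_\alpha)=\xi\,dw-\zeta_\alpha dz_\alpha .
\end{equation}
The difference $S-S_\alpha$ is single-valued there, since both terms have
monodromy $2\pi it_{\alpha0}$.

At $t=0$ we have $\rd_A\xi=\omega_A/dw$. So $\rho=(q,\xi)$ is a submersion along
$C_\alpha$. By \eqref{descent}, the differentials of $z_\alpha$, $\zeta_\alpha$
and $S-S_\alpha$ are combinations of $dw$ and $d\xi$. Near each point of
$C_\alpha$ these functions are therefore the pull-backs by $\rho$ of unique germs
$f_\alpha,g_\alpha,H_\alpha$. By uniqueness the germs patch to a neighborhood of
the compact set $C_\alpha\times\{0\}$. They satisfy \eqref{canonical} by
\eqref{descent}.

For small $t$ the function $\xi(\cdot,t)$ lies in $\calU$, and its sewn curve is
the fiber of $\calC$ over $t$. The polar parts and $\fa$-periods in
\eqref{omega} do not depend on the curve. Integrating them over $s$ shows that
the periods of $\xi(\cdot,t)$ are $t_A$ for $A\in I$, and zero otherwise. By
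Theorem \ref{thm:period}(a), $\xi(\cdot,t)=\xi_t$.
\end{proof}

\begin{lemma}\label{lem:adapted}
If $I$ contains a free set $I_0$, an adapted retraction exists. It can be chosen
so that the data of Lemma \ref{lem:data} depend only on the subfamily over
$\CC^{I_0}$ and on choices made on that subfamily.
\end{lemma}

\begin{proof}
By Cartan's Theorem B there are holomorphic functions $c_A$ on $\Gamma^*$ with
$\sum_{A\in I_0}c_A\omega_A=dw$. Trivialize the subfamily near $K$ by any
retraction. For $(q,s)$ near $K\times\{0\}$, let $j(q,s)$ be the point of the
subfamily with coordinates $q$ and $t_A=sc_A(q)$. At $s=0$,
\[
 j^*\sigma=\sum_{A\in I_0}c_A\,\omega_A\wedge ds=dw\wedge ds\neq0 .
\]
The form $\sigma$ is closed, satisfies $\sigma\wedge\sigma=0$, and is non-zero
along $K$. By Darboux's theorem, $\sigma=du_1\wedge du_2$ near each point of $K$.
The map $u=(u_1,u_2)$ has the leaves of $\ker\sigma$ as its fibers, and $u\circ j$
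is locally invertible. The germ $\pi=(u\circ j)^{-1}\circ u$ is the only one that
is constant on the leaves and satisfies $\pi\circ j=\mathrm{id}$. These germs
thus patch along $K$. The first component of $\pi$ is an adapted retraction.

Its restriction to the subfamily is the retraction that the same construction
gives there. The restrictions of $S$ and $S_\alpha$ are likewise determined by
the subfamily. Since $\rho$ is already a submersion on the subfamily, so are
$f_\alpha$, $g_\alpha$ and $H_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The two lemmas with $I=I_0$ give an extension for every $R>R_*$. Now take two
$I$-solutions, $I\supset I_0$, that agree over $\CC^{I_0}$. Choose $R$ larger
than the radii $R_*$ of both. By Lemma \ref{lem:adapted} they lead to the same
data, and by Lemma \ref{lem:data} they coincide. This proves uniqueness.

It remains to make the data non-degenerate. Take an adapted retraction $r$ of
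the $I_0$-solution, with its function $\xi$. Let $r_c$ be $r$ followed by the flow
of $\rd/\rd w$ for time $c\xi$. Locally $w_c=w+c\xi$. Then
$\sigma=dw_c\wedge d\xi$, so $r_c$ is adapted. The function $\xi_c$ that Lemma
\ref{lem:data} attaches to $r_c$ satisfies $dw_c\wedge d(\xi_c-\xi)=0$ and
vanishes at $t=0$. Hence $\xi_c=\xi$, and the new data have
$f^c_\alpha(w,\xi)=f_\alpha(w-c\xi,\xi)$. On $C_\alpha\times\{0\}$,
\[
 \frac{\rd f^c_\alpha}{\rd\xi}=\frac{\rd f_\alpha}{\rd\xi}-c\,\frac{dz_\alpha}{dw}.
\]
As $dz_\alpha/dw$ has no zero on $C_\alpha$, this is nowhere zero for large
$|c|$. By the uniqueness just proved, the new data give the same solution.
\end{proof}

Normalize the free energy of a solution by $F(0)=0$ and $dF(0)=0$. By Remark
\ref{rem:hessian} it is then a well-defined germ on each $\CC^I$. Let $\calT_R$
be the space $\calT$ for $\Delta'_\alpha=\{|z|<R\}$.

\begin{theorem}\label{thm:radius}
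Consider any solution, and let $R_*$ be the radius of its restriction to a free
set $I_0$. The germs $F|_{\CC^I}$ are the restrictions of a holomorphic function
near the origin of $\calT_R$ if $R>R_*$. They are not if $0<R<R_*$.
\end{theorem}

\begin{proof}
If $R>R_*$, apply Theorems \ref{thm:general} and \ref{thm:F} on $K_{R'}$ with
$R_*<R'<R$.

Conversely, let $F$ be holomorphic near the origin of $\calT_R$. We show that
$R$ is admissible. The function $F$ is bounded near the origin, and the unit
vector of $t_{\alpha n}$ has norm $R^n$. Cauchy's inequalities give
\begin{equation}\label{grunsky}
 |\rd_{\alpha n}\rd_{\beta m}F(t)|\le cR^{n+m}
\end{equation}
for all $t$ in a ball $B\subset\CC^{I_0}$. By \eqref{hessian}, every
$\Omega_{\alpha n}\circ\iota_\beta$ extends holomorphically to
$\{R<|z|<\infty\}\times B$.

A large multiple of $\sum P_\alpha$ is very ample on the fibers. After shrinking
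$B$, we thus have functions $h_1,\dots,h_N$, meromorphic along the $P_\alpha$,
such that $(h,t)$ embeds $\calC^*$ as a closed submanifold of $\CC^N\times B$. On
each fiber $dh_j$ has no residues and no periods. So $h_j$ is a finite
combination of $1$ and the $\Omega_{\alpha n}$, with coefficients holomorphic in
$t$. Hence $\iota_\beta$ extends holomorphically to $\{R<|z|\le\infty\}\times B$,
and it sends finite $z$ into $\calC^*$.

Fix $t\in B$. Let $\mathsf{B}$ be the fundamental bidifferential of the fiber
\cite{Fay}. It is symmetric, has zero $\fa$-periods, and its only singularity is
the double pole $dz\,dz'/(z-z')^2$ on the diagonal. Its expansion at $P_\alpha$
in the second variable is $\sum_n\omega_{\alpha n}\,z'^{-n-1}dz'$. By
\eqref{hessian},
\[
 (\iota_\beta\times\iota_\alpha)^*\mathsf{B}
 =\Bigl(\frac{\delta_{\alpha\beta}}{(z-z')^2}
 +\sum_{m,n\ge1}\rd_{\alpha n}\rd_{\beta m}F\;z^{-m-1}z'^{-n-1}\Bigr)dz\,dz'.
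\]
By \eqref{grunsky} and analytic continuation, this holds for all $|z|,|z'|>R$.
Suppose that $\iota_\beta(z)=\iota_\alpha(z')$ with $(\beta,z)\neq(\alpha,z')$.
Both maps are open, so we may move $z,z'$ slightly and assume that neither
derivative vanishes. Then the left side has a pole at $(z,z')$ and the right side
has none, a contradiction. So the $\iota_\alpha$ are embeddings with disjoint
images, and $R\ge R_*$.
\end{proof}

\section{Cauchy problem and string equations of genus zero}

\paragraph{Cauchy problem}
When $I$ consists of the single index of $x=t_{01}$, the equations
\eqref{whitham} are empty. Any family of marked curves over an $x$-disk is thus
a possible initial datum.

\begin{theorem}\label{thm:cauchy}
Every family of marked curves over an $x$-disk extends to a solution of the
hierarchy. The extension is unique if $dp$ has no zero on the punctured central
fiber $\Gamma^*$. Otherwise there are infinitely many extensions.
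\end{theorem}

\begin{remark}
In genus zero $dp$ has no zeros. Hence all analytic initial Lax functions
$z_\alpha(p,x)$ give a unique solution, which converges in all times as described
by Theorem \ref{thm:radius}. In genus $g\ge1$ uniqueness holds only when all $2g$
zeros of $dp$ lie among $P_1,\dots,P_M$. It never holds for $M=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Choose $R>R_*$ so large that all zeros of $dp$ on $\Gamma^*$ lie in the interior
of $K_R$. The total space of the initial family is a surface, so every retraction
$r$ is adapted. Lemma \ref{lem:data} gives an extension. If there are no zeros,
it is unique by Theorem \ref{thm:general}.

Suppose that $dp$ vanishes at $q_0\in\Gamma^*$. Take a free set $I$ containing
the index of $x$. For the extension built from $r$, Theorem \ref{thm:period}(c)
shows that at the point $q_0$ of the central fiber
\[
 \sigma=dw\wedge\sum_{A\in I}\frac{\omega_A}{dw}(q_0)\,dt_A .
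\]
The sum is non-zero and does not contain $dx$. Therefore $\ker\sigma$ meets the
tangent plane of the initial family in the line $\ker dr$. This line is an
invariant of the extension, since an isomorphism between two extensions is the
identity on the initial family. Replace $r$ by the retraction with local
expression $w+cx$, $c\in\CC$. The lines $dw+c\,dx=0$ are distinct, and hence so
are the extensions.
\end{proof}

\paragraph{String equations of genus zero}
Consider a solution of \eqref{string0} with $H_{a,z_0z_a}\neq0$ on $\rd D_a$ and
with $\zeta_0$ holomorphic outside the disks. Assume that $z_0$ has no zero
outside the disks, as is needed to derive \eqref{period0}. Take
\[
 Y=\CC,\qquad w=z_0,\qquad \xi=\zeta_0,\qquad (f_0,g_0,H_0)=(w,\xi,0).
\]
Let $K$ be the part, inside a large circle $C_0$, of the image under $z_0$ of the
exterior of the disks. We enlarge it slightly, so that $z_0(\rd D_a)$ lies inside
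the collar $N_a$. The equations \eqref{string0} define $f_a$ and $g_a$. The
orientation of $C_a$ is opposite to that of $\rd D_a$, so \eqref{periods} becomes
\eqref{period0}. The 1-form $J_{a,1}dz_0+J_{a,2}dz_a$ of \cite{TTT} has the same
differential as $-2J_a\,dw$. Thus the contour term of \eqref{F} agrees with the
one in \cite{TTT} up to a constant.

The space $\calZ$ differs from $\calZ_0$ in one respect. On $\calZ$ the $M$
functions $H_{a,z_0}(z_0,z_a)$ are required to be boundary values of a single
holomorphic function $\xi$. This requirement cannot be dropped.

\begin{proposition}\label{prop:fiber}
Let $M\ge2$, and consider a point of $\calZ_0$ as above. The fiber of the map
\eqref{period0} contains injective holomorphic families of arbitrarily large
dimension through this point.
\end{proposition}

\begin{remark}
The hypotheses are easy to satisfy. Write $z_a=\psi_a(z_0)$ near $\rd D_a$, and
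take $H_a=\frac12(z_a-\psi_a(z_0))^2$ and $\zeta_\alpha=0$. The proposition does
not affect the construction of the dual vector fields in \cite{TTT}; it shows
that they do not span the tangent space of $\calZ_0$. The cause is the one
observed in \cite{KMZ}: the powers of $1/z_0$ are not a complete system of
functions on a multiply connected domain.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
The curves $z_0(\rd D_a)$ bound disjoint domains. After renumbering,
$z_0(\rd D_2)$ does not surround $0$. Let $\epsilon(z_0)$ be a polynomial of any
fixed degree with small coefficients, and replace $H_2$ by
$H_2-\int\epsilon(z_0)\,dz_0$. By Remark \ref{rem:parameter}, there is
$\xi^\epsilon$, holomorphic in $\epsilon$, whose periods for the modified data
are the original periods $t^\circ$. The sewn sphere with its coordinate
$p=\Omega_{01}$ gives a point $(z^\epsilon_\alpha(p))$ of $\calZ_0$. At this
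point the original functions $H_a$ satisfy
\[
 H_{a,z_0}=\xi^\epsilon+\delta_{a2}\,\epsilon(z_0),\qquad
 H_{a,z_a}=-\zeta_a^\epsilon\qquad\text{near }\rd D_a .
\]
Since $\oint_{\rd D_2}\epsilon(z_0)z_0^{-n}dz_0=0$ for all $n$, its periods
\eqref{period0} are $t^\circ$. On the other hand, the point determines
$\xi^\epsilon$ as a function of $z_0$, by the equation on $\rd D_1$ and analytic
continuation. It then determines $\epsilon$, by the equation on $\rd D_2$. So
distinct polynomials give distinct points of the fiber.
\end{proof}

\end{document}
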